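\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\cd}{\stackrel{(d)}{\longrightarrow}}

\title{Extinction time of the logistic process: a short proof by duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Foxall determined the limit law of the extinction time of the logistic birth and death process for
general sequences of reproductive rates and initial values. We give a short proof of the whole
classification. Self-duality of the contact process and one variance computation yield an explicit
estimate of the distribution function of the extinction time, valid for all parameters. The discrete,
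linear diffusive and Gumbel limits, and the law of rapid extinction above threshold, follow from it
by substitution. The same duality simplifies the critical and metastable cases. In the latter, the
mean and the exponential limit come from a fourth moment bound for a Poisson variable, with no
separate treatment of the barely supercritical range.
\end{abstract}

\section{Introduction}

Let $n\ge 2$ be an integer and let $r\ge 0$. The logistic process is the continuous-time Markov chain
on $\{0,\dots,n\}$ with transitions
\begin{equation}\label{eq:model}
X\to\begin{cases} X+1 & \text{at rate}\quad rX(1-X/n),\\ X-1 & \text{at rate}\quad X.\end{cases}
\end{equation}
It counts the infected individuals in the SIS epidemic. Equivalently, it counts the occupied vertices
of the contact process on the complete graph with $n$ vertices and infection rate $r/n$. We study the
time $\tau_n$ at which it is absorbed at $0$, when $n\to\infty$ and both $r$ and the initial value may
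depend on $n$.

The model goes back to Feller \cite{feller}, who bounded its mean by the solution of the logistic
equation. Kryscio and Lef\`evre \cite{KL} estimated the expected extinction time on either side of
$r=1$, and Andersson and Djehiche \cite{AD} studied its limit law for fixed $r$. N{\aa}sell
\cite{nasell96} located the critical window $r-1=O(1/\sqrt n)$, in which Dolgoarshinnykh and Lalley
\cite{DL} found a diffusion limit. Brightwell, House and Luczak \cite{BHL} proved a Gumbel limit
throughout the subcritical phase. See \cite{nasell11} for a survey, and \cite{parsons,ISW} for hitting
times and metastability in related chains.

The closest work to ours is that of Foxall \cite{foxall}, who settled the remaining cases, notably the
barely supercritical one, and assembled the classification stated in Section~\ref{sec:results}. The
proof there uses a different method in each part of the phase diagram. Small populations are coupled
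with branching processes. As in \cite{BHL}, a large subcritical population is followed through three
stages. In the supercritical phase the path is cut into an approach to equilibrium, a sojourn and a
final fall. These are estimated using Doob transforms, and a further coupling gives the exponential
limit.

Our proof needs none of these steps. The epidemic is extinct at time $t+s$ exactly when two
independent random sets are disjoint: the infected set at time $t$, and a dual set which evolves
backwards for time $s$ from the whole population. We can choose $t$ and $s$ so that both sets are still
large, and then a law of large numbers for their sizes determines the probability of extinction. Thus
we never have to follow a population while it is small. The resulting inequality,
Proposition~\ref{prop:main}, appears to be new.

The ingredients are classical. The graphical construction and self-duality are due to Harris
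\cite{harris}. Letting a forward and a dual process meet halfway is familiar from proofs of complete
convergence for the contact process; see \cite[Part~I]{liggett}. Wilkinson and Sharkey \cite{WS} used
duality to relate invasion probability to prevalence in SIS models. In the metastable case we use the
Green function of a birth and death chain (see \cite{keilson}) and the identity behind Kac's moment
formula (see \cite{FP}). The rewriting of the Green function with Poisson weights is taken from Ball,
Britton and Neal \cite{BBN}, who use it for fixed $r>1$ and one initial infective. The only substantial
result we quote without proof is the textbook diffusion approximation theorem recalled in the
Appendix. As in \cite{foxall}, it is used in the critical window.

\section{Phase diagram and main results}\label{sec:results}

Let $X_n$ be the chain \eqref{eq:model} with parameter $r_n$ and deterministic initial value
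$X_n(0)\in\{1,\dots,n\}$, and let $\tau_n=\inf\{t\colon X_n(t)=0\}$.

\medskip\noindent\textbf{Assumptions.} Put
\[
\delta_n=r_n-1,\qquad \gamma_n=1-r_n,\qquad c_n=\sqrt n\,\delta_n,\qquad
a_n=(|\delta_n|+1/\sqrt n)\,X_n(0).
\]
We suppose throughout that
\[
X_n(0)\to X_\infty(0)\in\N\cup\{\infty\},\quad r_n\to r_\infty\in[0,\infty),\quad
a_n\to a_\infty\in[0,\infty],\quad c_n\to c_\infty\in[-\infty,\infty],
\]
and we write $\delta_\infty=-\gamma_\infty=r_\infty-1$.

\medskip
The phase is \emph{subcritical}, \emph{critical} or \emph{supercritical} according as $c_\infty$ is
$-\infty$, finite or $+\infty$. Taking the initial value into account gives the six regions of
\cite{foxall}: discrete, linear diffusive, subthreshold cutoff, non-linear diffusive, threshold and
metastable. The five theorems below cover all of them. They are Theorems 1--5 of \cite{foxall}, in the
numbering of the arXiv version.

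\begin{theorem}[Discrete case; \cite{AD,foxall}]\label{thm:disc}
Let $r_\infty\le1$ and $X_\infty(0)<\infty$. Then for every $t>0$,
\[
\P(\tau_n\le t)\to\begin{cases}(1+1/t)^{-X_\infty(0)} & \text{if } r_\infty=1,\\
\bigl(1+\gamma_\infty/(e^{\gamma_\infty t}-1)\bigr)^{-X_\infty(0)} & \text{if } r_\infty<1.\end{cases}
\]
\end{theorem}

For $a\ge0$, let $H_a$ be a positive random variable with $\P(H_0\le w)=e^{-1/w}$ and, when $a>0$,
$\P(H_a\le w)=\exp(-a/(e^{aw}-1))$, for $w>0$.

\begin{theorem}[Linear diffusive; \cite{foxall}]\label{thm:lin}
Let $r_\infty\le 1$ and $X_\infty(0)=\infty$. Assume either that $c_\infty=-\infty$ and
$a_\infty<\infty$, or that $c_\infty>-\infty$ and $a_\infty=0$. Then $\tau_n/X_n(0)\cd H_{a_\infty}$.
\end{theorem}

For these two results we let the dual process run for the whole time interval. For the next one, the
forward and dual processes share it.

\begin{theorem}[Subthreshold cutoff; \cite{BHL}]\label{thm:sub}
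Let $c_\infty=-\infty$ and $a_\infty=\infty$, and put
\[
g_n=\log(\gamma_n^2n)-\log\bigl(r_n+\gamma_nn/X_n(0)\bigr).
\]
Then $\P(\gamma_n\tau_n-g_n\le w)\to\exp(-e^{-w})$ for every $w\in\R$.
\end{theorem}

It is immediate from the definition that $g_n=\log(\gamma_nX_n(0))+o(1)$ if $X_n(0)=o(\gamma_nn)$, and
that $g_n=\log(\gamma_n^2n)-\log(r_\infty+1/b_\star)+o(1)$ if
$X_n(0)/(\gamma_nn)\to b_\star\in(0,\infty]$.

\begin{theorem}[Non-linear diffusive; \cite{DL,foxall}]\label{thm:crit}
Let $c_\infty\in\R$ and $a_\infty>0$. Put $Y_n(t)=X_n(\sqrt n\,t)/\sqrt n$ and
$y=\lim_nY_n(0)\in(0,\infty]$. Then $Y_n$ converges in distribution to the diffusion
\begin{equation}\label{eq:sde}
dY=Y(c_\infty-Y)\,dt+\sqrt{2Y}\,dB,\qquad Y(0)=y,
\end{equation}
and $\tau_n/\sqrt n\cd T=\inf\{t\colon Y(t)=0\}$.
\end{theorem}

When $y=\infty$, the paths take values in the compact space $[0,\infty]$, and $Y$ is finite and solves
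\eqref{eq:sde} at all positive times. A change of variable lets us treat finite and infinite $y$
together.

\begin{theorem}[Threshold and metastable; \cite{AD,foxall}]\label{thm:meta}
Let $c_\infty=\infty$ and $a_\infty>0$. Put $X_n^\star=\lfloor n(1-1/r_n)\rfloor$. Let $A_n^\star$ be
the event that $X_n$ visits $X_n^\star$ before $0$, and let $B_n^\star$ be its complement.
\begin{enumerate}
\item Probability of rapid extinction:
\[
\P(B_n^\star)\to p:=\begin{cases} r_\infty^{-X_\infty(0)} & \text{if } X_\infty(0)<\infty,\\
e^{-a_\infty} & \text{if } X_\infty(0)=\infty.\end{cases}
\]
\item Rapid extinction: let $a_\infty<\infty$ and $t>0$.
\begin{enumerate}[noitemsep]
\item If $r_\infty=1$, then $\P(\tau_n/X_n(0)\le t\mid B_n^\star)\to\P(H_{a_\infty}\le t)$.
\item If $r_\infty>1$, then with $\beta=\delta_\infty/r_\infty$,
\[
\P(r_n\tau_n\le t\mid B_n^\star)\to\bigl(1+\beta/(e^{\beta t}-1)\bigr)^{-X_\infty(0)}.
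\]
\end{enumerate}
\item Metastability:
\begin{enumerate}[noitemsep]
\item $\displaystyle \E[\tau_n\mid A_n^\star]\sim\sqrt{\frac{2\pi}{n}}\,\frac{r_n}{\delta_n^2}\,
e^{n(\log r_n+1/r_n-1)}$.
\item For every $t\ge0$,
$\P\bigl(\tau_n/\E[\tau_n\mid A_n^\star]\le t\mid A_n^\star\bigr)\to1-e^{-t}$.
\end{enumerate}
\end{enumerate}
\end{theorem}

The arXiv version of \cite{foxall} has $\tau_n/r_n$ in part 2(b). This is a misprint for $r_n\tau_n$,
which is the scaling used in the proof there. Our proof also shows that, without conditioning,
$\tau_n/\E[\tau_n\mid A_n^\star]$ has the limiting distribution function $p+(1-p)(1-e^{-t})$, $t\ge0$.

Section~\ref{sec:dual} contains the duality formula and Section~\ref{sec:ode} the main estimate.
Theorems~\ref{thm:disc} and~\ref{thm:lin} are proved in Section~\ref{sec:small}, and
Theorems~\ref{thm:sub}, \ref{thm:crit} and~\ref{thm:meta} in Sections~\ref{sec:sub}, \ref{sec:crit}
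and~\ref{sec:super}. From now on we mostly drop the subscript $n$, and we write $X_t$ for $X_n(t)$ and
$k$ for $X_n(0)$. The symbols $\P_j$ and $\E_j$ refer to the chain started from $j$.

\section{Duality}\label{sec:dual}

For $0\le i,j\le n$, let $D(i,j)$ be the probability that a given set of $i$ vertices out of $n$ is
disjoint from a uniformly chosen set of $j$ vertices. This is symmetric in $i$ and $j$, and
\[
D(i,j)=\prod_{l=0}^{i-1}\Bigl(1-\frac{j}{n-l}\Bigr)_+ .
\]
With the convention $0^0=1$, and assuming $i<n$ for the first inequality, it follows that
\begin{equation}\label{eq:D}
\Bigl(1-\frac{j}{n-i}\Bigr)_+^{\,i}\le D(i,j)\le\Bigl(1-\frac jn\Bigr)^i\le e^{-ij/n}.
\end{equation}
A union bound gives $1-D(i,j)\le ij/n$.

\begin{lemma}[Duality]\label{lem:dual}
Let $X$ and $X'$ be independent copies of \eqref{eq:model}, started from $k$ and from $n$. Then for
all $t,s\ge0$,
\[
\P_k(\tau\le t+s)=\E[D(X_t,X'_s)].
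\]
In particular, $\P_k(\tau\le s)=\E_n[D(k,X_s)]$.
\end{lemma}

\begin{proof}
Let $V=\{1,\dots,n\}$. Using independent Poisson processes, place recovery marks at rate $1$ on each
time line $\{v\}\times[0,\infty)$, and arrows from $v$ to $w$ at rate $r/n$ for each ordered pair
$v\neq w$. A path moves forward along time lines, may follow arrows, and may not cross recovery marks.
For $A\subset V$, let $\xi_t^A$ be the set of $w$ such that some path leads from $A\times\{0\}$ to
$(w,t)$. Then $(|\xi^A_t|)_{t\ge0}$ is a copy of \eqref{eq:model} started from $|A|$.

Take $|A|=k$, and let $\xi'$ be the set of $w$ such that some path leads from $(w,t)$ to
$V\times\{t+s\}$. Then $\xi^A_{t+s}$ is empty if and only if $\xi_t^A$ and $\xi'$ are disjoint. These two
sets are independent, since they depend on disjoint time intervals. Reversing time on $[t,t+s]$ and
reversing all arrows preserves the law of the construction, so $\xi'$ is distributed as $\xi_s^V$. By
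symmetry, $\xi'$ is uniformly distributed given its size. The formula follows.
\end{proof}

\section{Approximation by the logistic equation}\label{sec:ode}

For $\alpha\in\R$ define
\[
\ell_\alpha(t)=\int_0^te^{\alpha u}\,du,
\]
which equals $(e^{\alpha t}-1)/\alpha$ if $\alpha\ne0$ and $t$ if $\alpha=0$. For $t,h>0$ we have
\begin{equation}\label{eq:ell}
\ell_\alpha(ht)=h\,\ell_{\alpha h}(t)\qquad\text{and}\qquad 1/\ell_{-\alpha}(t)=\alpha+1/\ell_\alpha(t).
\end{equation}

The drift of $X$ is $F(X)$, where $F(z)=z(\delta-rz/n)$. For $1\le k\le n$, let $z_k$ solve $z'=F(z)$
with $z(0)=k$. Its reciprocal solves the linear equation $(1/z)'=\gamma/z+r/n$. Hence, using
$e^{\gamma t}=1+\gamma\ell_\gamma(t)$ and $\gamma+r=1$,
\begin{equation}\label{eq:z}
\frac1{z_k(t)}=\frac{e^{\gamma t}}{k}+\frac{r\,\ell_\gamma(t)}{n},\qquad
z_k(t)\le z_n(t)=\frac{n}{1+\ell_\gamma(t)}.
\end{equation}
The first bound in the next lemma is Feller's \cite{feller}.

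\begin{lemma}\label{lem:mom}
For all $1\le k\le n$ and $t\ge0$,
\[
\E_k[X_t]\le z_k(t)\qquad\text{and}\qquad
\E_k\Bigl[\Bigl(\frac{X_t}{z_k(t)}-1\Bigr)^2\Bigr]\le v_k(t):=(1+r)\int_0^t\frac{du}{z_k(u)}.
\]
\end{lemma}

\begin{proof}
Write $z=z_k$. Since $F$ is concave, $\frac{d}{dt}\E X_t=\E F(X_t)\le F(\E X_t)$, and comparison with
$z'=F(z)$ gives the first bound. Next, for $x\ge0$,
\[
(x-z)\bigl(F(x)-F(z)\bigr)=(x-z)^2\Bigl(\delta-\frac{r(x+z)}{n}\Bigr)\le(x-z)^2\,\frac{z'}{z}.
\]
The jumps of $X$ have size $1$ and total rate at most $(1+r)X$. So $Q(t)=\E[(X_t-z(t))^2]$ satisfies
\[
Q'\le 2\,\E\bigl[(X_t-z)(F(X_t)-F(z))\bigr]+(1+r)\,\E X_t\le 2\,\frac{z'}{z}\,Q+(1+r)z.
\]
That is, $(Q/z^2)'\le(1+r)/z$. Now integrate, using $Q(0)=0$.
\end{proof}

\begin{proposition}[Main estimate]\label{prop:main}
For all $r\ge0$, $1\le k\le n$ and $t,s\ge0$,
\[
\biggl|\,\P_k(\tau\le t+s)-\Bigl(1-\frac{z_n(s)}{n}\Bigr)^{z_k(t)}\biggr|
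\le\frac{z_k(t)}{n}+\sqrt{v_k(t)}+\sqrt{v_n(s)}.
\]
\end{proposition}

\begin{proof}
Suppose $f\colon[0,\infty)\to[0,1]$ is convex and non-increasing, with $f(0)=1$. Then $1-f(x)$ is
non-decreasing and at most $1$, while $(1-f(x))/x$ is non-increasing. Therefore
\begin{equation}\label{eq:convex}
|f(x')-f(x)|\le|x'/x-1|\qquad\text{for }x>0,\ x'\ge0.
\end{equation}
Let $q=z_n(s)/n\in(0,1]$. For integers $0\le i,j\le n$ we claim that
\begin{align*}
|D(i,j)-(1-j/n)^i|&\le i/n,\\
|(1-j/n)^i-(1-q)^i|&\le|j/z_n(s)-1|,\\
|(1-q)^i-(1-q)^{z_k(t)}|&\le|i/z_k(t)-1|.
\end{align*}
The first line is trivial if $i=n$ or $j=0$. Otherwise it follows from \eqref{eq:D} and
\eqref{eq:convex}, with $f(x)=(1-x)_+^i$, $x=j/(n-i)$ and $x'=j/n$. The second line is
\eqref{eq:convex} for the same $f$, and the third is \eqref{eq:convex} for $f(x)=(1-q)^x$.

Add the three lines, substitute $i=X_t$ and $j=X'_s$ from Lemma~\ref{lem:dual}, and take expectations.
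Lemma~\ref{lem:mom} and the Cauchy--Schwarz inequality finish the proof.
\end{proof}

\section{Discrete and linear diffusive}\label{sec:small}

Take $t=0$ in Proposition~\ref{prop:main}. By \eqref{eq:z}, and since $\ell_\gamma$ is increasing, for
$s>0$ we obtain
\begin{equation}\label{eq:small}
\Bigl|\,\P_k(\tau\le s)-\bigl(1+1/\ell_\gamma(s)\bigr)^{-k}\Bigr|
\le\frac kn+\sqrt{\frac{(1+r)\,s\,(1+\ell_\gamma(s))}{n}}.
\end{equation}
We record two consequences. Both allow $r>1$, which will be needed in Section~\ref{sec:super}.

\begin{lemma}\label{lem:small}
\begin{enumerate}[label=(\roman*),noitemsep]
\item If $k$ is constant and $s_n\to s\in(0,\infty)$, then
$\P_k(\tau\le s_n)\to(1+1/\ell_{\gamma_\infty}(s))^{-k}$.
\item If $k\to\infty$, $k=o(\sqrt n)$ and $\gamma k\to\alpha\in\R$, then
$\P_k(\tau\le wk)\to\exp(-1/\ell_\alpha(w))$ for every $w>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
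In (i) the right side of \eqref{eq:small} is $O(1/\sqrt n)$. In (ii), \eqref{eq:ell} gives
$\ell_\gamma(wk)\sim k\,\ell_\alpha(w)$. So with $s=wk$ the right side of \eqref{eq:small} is
$O(k/\sqrt n)$, and $(1+1/\ell_\gamma(s))^{-k}$ has the stated limit.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:disc} and~\ref{thm:lin}]
Theorem~\ref{thm:disc} is part (i). Under either hypothesis of Theorem~\ref{thm:lin},
$k/\sqrt n=a_n/(1+|c_n|)\to0$, so $|\gamma|k\to a_\infty$. If $a_\infty>0$, then $\gamma>0$ for large
$n$. Thus part (ii) applies with $\alpha=a_\infty$, and $\exp(-1/\ell_a(w))=\P(H_a\le w)$.
\end{proof}

\section{Subthreshold cutoff}\label{sec:sub}

\begin{proof}[Proof of Theorem~\ref{thm:sub}]
Here $0<\gamma\le1$ for large $n$, $c^2=\gamma^2n\to\infty$ and $\gamma k\to\infty$. By definition,
$e^{-g}=1/(\gamma k)+r/c^2$, so $g\to\infty$. Since $k\le n$, also
$e^{-g}\ge(\gamma+r)/c^2=1/c^2$.

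Fix $w\in\R$, and split the time $(g+w)/\gamma$ into
\[
t=\frac{g}{2\gamma}\qquad\text{and}\qquad s=\frac{g/2+w}{\gamma},
\]
both of which are positive for large $n$. By \eqref{eq:z},
\[
\gamma z_k(t)=\frac{1}{e^{-g/2}-r/c^2}\sim e^{g/2},\qquad
\frac{z_n(s)}{n}=\frac{\gamma}{e^{g/2+w}-r}\sim\gamma\,e^{-g/2-w}.
\]
Thus $z_n(s)/n\to0$ and $z_k(t)z_n(s)/n\to e^{-w}$. The main term in Proposition~\ref{prop:main}
therefore tends to $\exp(-e^{-w})$.

It remains to check the three error terms. Integrating $(1/z_j)'\ge\gamma/z_j$ shows that
$v_j(u)\le2/(\gamma z_j(u))$ for all $j$ and $u$. Using $c^2\ge e^g$, we conclude that
\[
\frac{z_k(t)}{n}\sim\frac{\gamma e^{g/2}}{c^2},\qquad v_k(t)=O(e^{-g/2}),\qquad
v_n(s)=O\Bigl(\frac{e^{g/2}}{c^2}\Bigr)
\]
are all $O(e^{-g/2})$.
\end{proof}

\section{Non-linear diffusive}\label{sec:crit}

\begin{proof}[Proof of Theorem~\ref{thm:crit}]
By Lemma~\ref{lem:mom}, \eqref{eq:z} and \eqref{eq:ell}, for every initial value and every $t>0$,
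\begin{equation}\label{eq:C}
\E[Y_n(t)]\le C(t):=\sup_n 1/\ell_{-c_n}(t)<\infty.
\end{equation}

\noindent\textbf{Convergence of the process.} Let $\epsilon=1/\sqrt n$ and $U_n=1/(1+Y_n)\in[0,1]$.
From the state $u=1/(1+x)$, the chain $U_n$ jumps by
\[
\frac{\epsilon u^2}{1-\epsilon u}\quad\text{at rate } nx,\qquad\text{and by}\qquad
-\frac{\epsilon u^2}{1+\epsilon u}\quad\text{at rate } nx\bigl(1+\epsilon(c_n-rx)\bigr).
\]
Since $xu=1-u$, its drift and diffusivity are
\[
b_n(u)=\frac{2u^2(1-u)}{1-\epsilon^2u^2}+\frac{r(1-u)^2-c_nu(1-u)}{1+\epsilon u},\qquad
\sigma_n^2(u)=2u^3(1-u)+O(\epsilon),
\]
where the error is uniform in $u$. These converge uniformly to the polynomials
\[
b(u)=2u^2(1-u)+(1-u)^2-c_\infty u(1-u),\qquad \sigma^2(u)=2u^3(1-u).
\]
By Lemma~\ref{lem:diff} in the Appendix, $U_n$ converges in distribution to the solution of
$dU=b(U)\,dt-\sigma(U)\,dB$ with $U(0)=1/(1+y)$. Hence $Y_n$ converges to the continuous
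$[0,\infty]$-valued process $Y=1/U-1$. By It\^o's formula, $Y$ solves \eqref{eq:sde} while it is finite.
The drift in \eqref{eq:sde} is at most $c_\infty^2/4$, so once $Y$ is finite it stays finite. By
\eqref{eq:C} and Fatou's lemma, it is finite at every positive time, even if $y=\infty$. By uniqueness,
$Y$ is absorbed at $0$.

\medskip\noindent\textbf{Convergence of the extinction time.} Fix $t>s>0$. Since $\{0\}$ is closed,
\[
\limsup_n\P(\tau\le t\sqrt n)\le\P(Y(t)=0)=\P(T\le t).
\]
Lemma~\ref{lem:dual}, the bound $1-D(i,j)\le ij/n$ and \eqref{eq:C} give
$\P_j(\tau>s\sqrt n)\le C(s)j/\sqrt n$ for all $j$. By the Markov property,
\[
\limsup_n\P(\tau>t\sqrt n)\le\lim_n\E\bigl[1\wedge C(s)Y_n(t-s)\bigr]
=\E\bigl[1\wedge C(s)Y(t-s)\bigr]\le\P(T>t-s).
\]
Letting $s\downarrow0$ gives $\P(\tau\le t\sqrt n)\to\P(T\le t)$ at every continuity point.

Finally we check that $T$ is finite. Let $L=2C(1)\sqrt n$. By \eqref{eq:C}, both chains in
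Lemma~\ref{lem:dual} are at most $L$ at time $\sqrt n$ with probability at least $1/4$. So by
\eqref{eq:D}, for large $n$,
\[
\min_j\P_j(\tau\le2\sqrt n)\ge\frac14\Bigl(1-\frac{L}{n-L}\Bigr)^{L}\to\frac14e^{-4C(1)^2}>0.
\]
Iterating this bound shows that $\tau/\sqrt n$ is tight, so $T<\infty$ almost surely.
\end{proof}

The limit $T$ is not constant: the noise in \eqref{eq:sde} does not vanish on $(0,\infty)$, so $Y$ can
survive for any given time with positive probability. Also, the theorem holds for every sequence of
initial values. A diagonal argument therefore shows that the law of $T$ for $y=\infty$ is the limit of
its laws as $y\to\infty$, which is the definition used in \cite{foxall}.

\section{Threshold and metastable}\label{sec:super}

In this section $c=\sqrt n\,\delta\to\infty$ and $r$ is bounded. Let
\[
K=n\delta/r,\qquad X_\star=\lfloor K\rfloor,\qquad
\tau_\star=\inf\{t\colon X_t\in\{0,X_\star\}\},
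\]
and write $A_\star$, $B_\star$ for the events in Theorem~\ref{thm:meta}. Since
$\log r\ge\delta/r$, we have
\begin{equation}\label{eq:K}
K\log r\ge K^2/n=c^2/r^2\to\infty .
\end{equation}
In particular $r^{-K/2}\to0$, and by \eqref{eq:D},
\begin{equation}\label{eq:Dsmall}
\max_{i\ge K/2}D(X_\star,i)\le e^{-X_\star K/(2n)}\to0.
\end{equation}
Let $q_+(j)=rj(1-j/n)$ be the birth rate. For $0\le i<n$ and $0\le j\le n$ define
\[
\nu(i)=\prod_{l=1}^i\frac{1}{r(1-l/n)},\qquad S(j)=\sum_{i=0}^{j-1}\nu(i).
\]
Then $q_+(j)\nu(j)=j\,\nu(j-1)$ for $1\le j<n$, which says that $S$ is harmonic for $X$ at these states.

\subsection{Extinction probability}

\begin{lemma}\label{lem:scale}
Uniformly over $1\le j\le X_\star$, we have $S(j)\le j$ and
$S(j)=\dfrac r\delta\bigl(1-r^{-j}+o(1)\bigr)$.
\end{lemma}

\begin{proof}
The concave function $l\mapsto\log(r(1-l/n))$ equals $\log r$ at $0$ and vanishes at $K$. So it is at
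least $(1-l/K)\log r$ on $[0,K]$. Summing over $1\le l\le i$ gives $\nu(i)\le r^{-i/2}\le1$ whenever
$i+1\le K$. This proves the first claim. For the same $i$,
\[
0\le\nu(i)-r^{-i}=\nu(i)\Bigl(1-\prod_{l=1}^i(1-l/n)\Bigr)\le r^{-i/2}\,\frac{i^2}{n}.
\]
Now $\sum_{i<j}r^{-i}=(r/\delta)(1-r^{-j})$, while
$n^{-1}\sum_{i\ge0}i^2r^{-i/2}=O(n^{-1}\delta^{-3})=O(c^{-2}\delta^{-1})$.
\end{proof}

\begin{proof}[Proof of part 1 of Theorem~\ref{thm:meta}]
By optional stopping, $\P_j(A_\star)=S(j)/S(X_\star)$ for $j\le X_\star$. For $j\ge X_\star$, clearly
$\P_j(A_\star)=1$. Since $r^{-X_\star}\to0$, Lemma~\ref{lem:scale} gives
\begin{equation}\label{eq:A}
\P_j(A_\star)=1-r^{-j}+o(1)\qquad\text{uniformly over }1\le j\le n.
\end{equation}
It remains to see that $r^{-k}\to p$. This is clear if $k$ is eventually constant. Otherwise, note that
$\delta k=a_nc/(1+c)\to a_\infty$. If $a_\infty<\infty$, then $\delta\to0$ and $k\log r\to a_\infty$. If
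$a_\infty=\infty$, then $k\log r\ge k\delta/r\to\infty$.
\end{proof}

Since $\delta k\to a_\infty>0$, we have $p<1$ in every case. Moreover $p>0$ if $a_\infty<\infty$.

\subsection{Rapid extinction}

\begin{proof}[Proof of part 2 of Theorem~\ref{thm:meta}]
Let $s=O(1/\delta)$. As $\ell_\gamma\le1/\delta$, \eqref{eq:z} shows that $z_n\ge K$ at all times. So
$v_n(s)\le(1+r)s/K=O(c^{-2})$. By Lemma~\ref{lem:dual}, \eqref{eq:Dsmall} and Chebyshev's inequality,
\[
\P_k(\tau\le s,\,A_\star)\le\P_{X_\star}(\tau\le s)\le\P_n(X_s<K/2)+o(1)\le4v_n(s)+o(1)\to0.
\]
Together with part 1, this gives
\begin{equation}\label{eq:cond}
\P_k(\tau\le s\mid B_\star)=p^{-1}\,\P_k(\tau\le s)+o(1).
\end{equation}

If $r_\infty=1$, then $k\to\infty$, $\gamma k\to-a_\infty$ and $k=O(1/\delta)=o(\sqrt n)$. By
Lemma~\ref{lem:small}(ii) and \eqref{eq:ell},
\[
\P_k(\tau\le tk)\to e^{-1/\ell_{-a_\infty}(t)}=e^{-a_\infty}e^{-1/\ell_{a_\infty}(t)}
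=p\,\P(H_{a_\infty}\le t).
\]
If $r_\infty>1$, then $k$ is eventually constant. By Lemma~\ref{lem:small}(i) and \eqref{eq:ell},
\[
\P_k(\tau\le t/r)\to\Bigl(1+\delta_\infty+\frac{1}{\ell_{\delta_\infty}(t/r_\infty)}\Bigr)^{-k}
=p\,\Bigl(1+\frac1{\ell_\beta(t)}\Bigr)^{-k}.
\]
In both cases the claim follows from \eqref{eq:cond}.
\end{proof}

\subsection{Metastability}

For any function $f$ on $\{1,\dots,n\}$,
\begin{equation}\label{eq:green}
\E_j\int_0^\tau f(X_t)\,dt=\sum_{i=1}^n\frac{S(j\wedge i)}{i\,\nu(i-1)}\,f(i).
\end{equation}
Indeed, call the right side $h(j)$. Then $h(0)=0$ and
$h(j)-h(j-1)=\nu(j-1)\sum_{i\ge j}f(i)/(i\,\nu(i-1))$. Using $q_+(j)\nu(j)=j\,\nu(j-1)$ and $q_+(n)=0$,
we see that the generator of $X$ maps $h$ to $-f$. So \eqref{eq:green} is Dynkin's formula.

Following \cite{BBN}, let $J$ be a random variable such that $n-J$ is Poisson with mean $n/r$. Then
$\E J=K$, and for $1\le i\le n$,
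\[
\frac1{\nu(i-1)}=\Bigl(\frac rn\Bigr)^{i-1}\frac{(n-1)!}{(n-i)!}=W\,\P(J=i),\qquad\text{where}\quad
W=r^{n-1}e^{n/r}\,\frac{n!}{n^n}.
\]
Thus \eqref{eq:green} becomes
\begin{equation}\label{eq:poisson}
\E_j\int_0^\tau f(X_t)\,dt=W\,\E\Bigl[\frac{S(j\wedge J)}{J}\,f(J)\,;\ J\ge1\Bigr].
\end{equation}
Define $M=Wr^2/c^2$. By Stirling's formula,
\begin{equation}\label{eq:M}
M\sim\sqrt{\frac{2\pi}{n}}\,\frac{r}{\delta^2}\,e^{n(\log r+1/r-1)}.
\end{equation}
Let $m(j)=\E_j[\tau]$. For $i<j$, the chain started from $j$ must pass through $i$, and it takes mean
time $m(j)-m(i)$ to do so. In particular $m$ is increasing.

\begin{lemma}[Expected times]\label{lem:mean}
Uniformly over $1\le j\le n$,
\[
\E_j\int_0^\tau\1(X_t\le K/2)\,dt=o(M)\qquad\text{and}\qquad m(j)=M\bigl(1-r^{-j}+o(1)\bigr).
\]
\end{lemma}

\begin{proof}
Let $\mathcal E=\{|J-K|>c^{-1/4}K\}$. The fourth central moment of $J$ is $n/r+3(n/r)^2\le4n^2$, so
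\[
\P(\mathcal E)\le4n^2c/K^4=4r^4c^{-3},\qquad\text{and hence}\qquad W\,\P(\mathcal E)=o(M).
\]
By Lemma~\ref{lem:scale}, $S(j\wedge J)/J\le1$ whenever $1\le j\wedge J\le X_\star$. For large $n$, the
event $\{J\le K/2\}$ is contained in $\mathcal E$. The first claim now follows from \eqref{eq:poisson}.

For the second, suppose first that $j\le X_\star$, and take $f=1$ in \eqref{eq:poisson}. The event
$\mathcal E$ again contributes $o(M)$. On its complement $J\sim K$ and
$|r^{-(j\wedge J)}-r^{-j}|\le r^{-K/2}\to0$. So there, by Lemma~\ref{lem:scale},
\[
\frac{S(j\wedge J)}{J}=\frac{r}{\delta K}\bigl(1-r^{-j}+o(1)\bigr)
=\frac{r^2}{c^2}\bigl(1-r^{-j}+o(1)\bigr).
\]
This proves the claim for $j\le X_\star$. In particular $m(X_\star)\sim M$.

As $m$ is increasing, for $j>X_\star$ it suffices to show that $m(n)\sim M$. By Lemma~\ref{lem:dual},
\[
\P_n(\tau>t)-\P_{X_\star}(\tau>t)=\E_n[D(X_\star,X_t)\,;\ \tau>t].
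\]
Integrate over $t$, using the first claim when $X_t\le K/2$ and \eqref{eq:Dsmall} otherwise. We get
$m(n)-m(X_\star)\le o(M)+o(m(n))$, so $m(n)\sim M$.
\end{proof}

\begin{lemma}[Exponential limit]\label{lem:exp}
Under $\P_{X_\star}$, $\tau/M$ converges in distribution to an exponential variable with mean $1$.
\end{lemma}

\begin{proof}
Fix $\theta>0$, and let $\lambda=\theta/M$ and $\phi(j)=\E_j[e^{-\lambda\tau}]$. For $i<j$, the strong
Markov property at the hitting time of $i$ gives
\[
0\le\phi(i)-\phi(j)\le\lambda\,(m(j)-m(i)).
\]
By Lemma~\ref{lem:mean}, it follows that $\phi(j)=\phi(X_\star)+o(1)$ uniformly over $j\ge K/2$. Next,
$1-e^{-\lambda\tau}=\lambda\int_0^\tau e^{-\lambda(\tau-t)}\,dt$. The Markov property and both parts of
Lemma~\ref{lem:mean} then give
\[
1-\phi(X_\star)=\lambda\,\E_{X_\star}\!\int_0^\tau\phi(X_t)\,dt
=\lambda\bigl(\phi(X_\star)\,m(X_\star)+o(M)\bigr)=\theta\,\phi(X_\star)+o(1).
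\]
So $\phi(X_\star)\to1/(1+\theta)$, and the continuity theorem for Laplace transforms applies.
\end{proof}

\begin{proof}[Proof of part 3 of Theorem~\ref{thm:meta}]
By the strong Markov property we may write $\tau=\tau_\star+\1_{A_\star}\tau'$, where $\tau'$ is
independent of $(\tau_\star,\1_{A_\star})$ and has the law of $\tau$ under $\P_{X_\star}$. Taking
expectations and using \eqref{eq:A} and Lemma~\ref{lem:mean},
\[
\E_k[\tau_\star]=m(k)-\P_k(A_\star)\,m(X_\star)=o(M).
\]
Since $\P_k(A_\star)\to1-p>0$, also $\E_k[\tau_\star\mid A_\star]=o(M)$. Therefore
$\E_k[\tau\mid A_\star]=m(X_\star)+o(M)\sim M$, which by \eqref{eq:M} is 3(a). Moreover
$\tau_\star/M\to0$ in probability, with or without conditioning on $A_\star$. Lemma~\ref{lem:exp} now
gives 3(b), as well as the unconditional limit stated after the theorem.
\end{proof}

\section*{Appendix: Diffusion limit}

Let $U_n$ be a continuous-time Markov chain on a finite set $I_n\subset[0,1]$, with jump rates
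$q_n(u,u')$. Its \emph{drift} and \emph{diffusivity} are
\[
b_n(u)=\sum_{u'}q_n(u,u')(u'-u),\qquad \sigma_n^2(u)=\sum_{u'}q_n(u,u')(u'-u)^2.
\]
The following is a special case of \cite[Chapter~7, Theorem~4.1]{EK}. That theorem requires the
limiting martingale problem to be well posed. Here this holds because the coefficients are bounded,
$b$ is Lipschitz and $\sigma$ is H\"older continuous of order $1/2$; see \cite{YW} and
\cite[Section~5.3]{EK}.

\begin{lemma}\label{lem:diff}
Let $b$ and $\sigma^2\ge0$ be Lipschitz functions on $[0,1]$, extended continuously to $\R$ by
constants. Suppose that $U_n(0)\to u_0$, that the largest possible jump of $U_n$ tends to $0$, and that
\[
\max_{u\in I_n}\bigl(|b_n(u)-b(u)|+|\sigma_n^2(u)-\sigma^2(u)|\bigr)\to0.
\]
Then $U_n$ converges in distribution, in the Skorokhod topology, to the unique solution of
$dU=b(U)\,dt+\sigma(U)\,dB$ with $U(0)=u_0$. In particular, this solution stays in $[0,1]$.
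\end{lemma}

\end{document}
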